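# On the Compact Objects among Localizing Motives

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Andrew Blumberg, David Gepner and Gonçalo Tabuada introduced in [BGT1] the category of localizing motives. It is the target of the universal finitary localizing invariant of stable $\infty$-categories, and algebraic K-theory is corepresented in it by the unit. There is a version $\mathrm{Mot}_R$ over every commutative ring spectrum $R$. Its construction inverts maps between objects which need not be compact, so it is not clear whether the result is compactly generated.

In [E3], Alexander Efimov proved that $\mathrm{Mot}_R$ is rigid. Hence it is a retract of a compactly generated category, and its compact objects are its dualizable objects. Using refined negative cyclic homology, he also showed that it is not compactly generated when $R$ is a polynomial ring in one variable over $\mathbf Q$. To our knowledge the question has remained open for the original category, over the sphere spectrum, and also over $\mathbf Z$ and over fields.

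Main Theorem 5.1 below answers it whenever $R\otimes\mathbf Q\neq0$: *the motive of the affine line is not a filtered colimit of compact motives, and so $\mathrm{Mot}_R$ is not compactly generated.* This covers the sphere, the integers, all fields of characteristic zero, and periodic spectra such as $KU$. We do not settle the case of torsion bases such as $\mathbf F_p$.

The idea comes from the work of Ayelet Lindenstrauss and Randy McCarthy [LM] on the Taylor tower of K-theory. They attach to an endomorphism $\alpha$ with coefficients in a bimodule the whole family of traces of the powers $\alpha^{\otimes n}$. These are invariant under the cyclic groups $C_n$, and the $p$'th trace determines the first one modulo $p$. A map from a motive $M$ to the motive of the affine line has such a family of traces. If $M$ is compact and defined over a number ring, only finitely many of them are nonzero. The first is then divisible by almost every prime, and so it vanishes. Thus no compact motive can account for the coordinate function on the line.

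Over periodic ring spectra this finiteness is lost, and we compare the first and $p$'th traces by a count of ranks instead. The count follows Akhil Mathew's proof [Ma] of Dmitry Kaledin's degeneration theorem [K], with $KU$ at a $p$'th root of unity taking the place of reduction modulo $p$. Specializing at roots of unity in this way is familiar from $q$-de Rham cohomology, whose relation with refined invariants of motives is studied in [MW]. Efimov's counterexample [E1] to the generalized degeneration conjectures is also related: it gives a proper dg category which embeds in no smooth and proper one.

Section 1 recalls what we need about motives. In Section 2 we show that compact motives descend along filtered colimits of base rings, and Section 3 reviews the traces of powers. Section 4 carries out the argument sketched above, which already suffices for connective $R$. Section 5 states the Main Theorem and reduces its remaining cases to Technical Lemma 5.3, according to which Connes' operator vanishes on the Hochschild homology of a compact motive. The final two sections prove that lemma.

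## 1. Localizing motives

Throughout, $R$ is an $E_\infty$-ring. We write $\mathrm{Cat}_R$ for the $\infty$-category of small idempotent complete stable $R$-linear $\infty$-categories, and put $R[x]=R\otimes\Sigma^\infty_+\mathbf N$.

**Definition 1.1.** A *finitary localizing invariant* is a functor from $\mathrm{Cat}_R$ to a presentable stable $\infty$-category which preserves filtered colimits and takes exact sequences to cofiber sequences. We denote the universal one by
$$\mathrm{Cat}_R\to\mathrm{Mot}_R,\qquad \mathcal C\mapsto[\mathcal C],$$
and write $[A]$ for $[\mathrm{Perf}(A)]$ when $A$ is an $R$-algebra.

The category $\mathrm{Mot}_R$ is presentably symmetric monoidal. A symmetric monoidal finitary localizing invariant extends to a symmetric monoidal colimit preserving functor on it ([BGT2], [E3]).

**Definition 1.2.** A map $c:P\to Q$ in $\mathrm{Mot}_R$ is *compact* if for every filtered colimit $Z=\operatorname{colim}Z_j$ and every $g:Q\to Z$, the composite $gc$ factors through some $Z_j$. A motive is *ind-compact* if it is a filtered colimit of compact objects.

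The ind-compact motives form the localizing subcategory generated by the compact objects. So $\mathrm{Mot}_R$ is compactly generated exactly when every motive is ind-compact.

Compact maps form a two-sided ideal. Suppose that $c:P\to Q$ is compact and that $g:Q\to Z_j$ becomes null in $Z$. Then $gc$ is null in some $Z_{j'}$, as one sees by applying the definition to $\operatorname{colim}_{j'}\operatorname{fib}(Z_j\to Z_{j'})$. In particular, an object whose identity map is compact is a compact object.

**Theorem 1.3** (Efimov [E3]). *The symmetric monoidal category $\mathrm{Mot}_R$ is rigid. In particular:*

(i) *a motive is compact if and only if it is dualizable;*

(ii) *every motive $Q$ is a filtered colimit of motives $Q_\alpha$ for which the maps $Q_\alpha\to Q$ are compact.*

Given $R\to R'$, extension and restriction of scalars both preserve filtered colimits and exact sequences. They therefore induce an adjunction
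$$b:\mathrm{Mot}_R\rightleftarrows\mathrm{Mot}_{R'}:r$$
in which both functors preserve colimits. It follows that $b$ preserves compact maps, compact objects and ind-compact objects.

## 2. Descent of compact motives

Let $R=\operatorname{colim}R_i$ be a filtered colimit of $E_\infty$-rings. Write $(b_i,r_i)$ for the adjunction of $R_i\to R$, and $(b_{ij},r_{ij})$ for that of $R_i\to R_j$.

**Lemma 2.1.** *For $P\in\mathrm{Mot}_{R_i}$ and $M\in\mathrm{Mot}_R$ we have*
$$r_ib_iP\simeq\operatorname{colim}_j r_{ij}b_{ij}P,\qquad\qquad \operatorname{colim}_i b_ir_iM\simeq M.$$

*Proof.* All the functors preserve colimits, so it is enough to check the formulas on motives of categories. There they follow from $\mathrm{Perf}(R)=\operatorname{colim}\mathrm{Perf}(R_i)$, since relative tensor products commute with filtered colimits. ∎

The next result is an instance of the behavior of compact objects in filtered colimits of dualizable categories [E2]. We include a proof.

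**Proposition 2.2.** (a) *Every compact $M\in\mathrm{Mot}_R$ is equivalent to $b_iM_i$ for some $i$ and some compact $M_i\in\mathrm{Mot}_{R_i}$.*

(b) *If $M_i$ is compact and $P\in\mathrm{Mot}_{R_i}$, every map $b_iM_i\to b_iP$ comes from a map $b_{ij}M_i\to b_{ij}P$ for some $j$.*

*Proof.* Part (b) follows by adjunction from the first formula of Lemma 2.1.

For (a), the second formula shows that $M$ is a retract of $b_iP_0$ for some $i$ and $P_0$. Applying Theorem 1.3(ii) twice, together with the compactness of $M$, we get compact maps
$$P_2\xrightarrow{c_2}P_1\xrightarrow{c_1}P_0$$
and maps $\sigma:M\to b_iP_2$ and $\rho:b_iP_0\to M$ with $\rho c_1c_2\sigma=\mathrm{id}$. Here and below we omit base change from the notation for maps.

The map $\sigma\rho$ is adjoint to a map $P_0\to\operatorname{colim}_jr_{ij}b_{ij}P_2$. As $c_1$ is compact, after enlarging $i$ there is a map $h:P_1\to P_2$ whose base change to $R$ is $\sigma\rho c_1$. The base change of $hc_2h-h$ to $R$ is null. As $c_2$ is compact, after enlarging $i$ again we have $(hc_2h-h)c_2=0$.

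So $e=hc_2$ is an idempotent of $P_2$ in the homotopy category. It splits because countable sums exist. Let $M_i$ be its image. The identity of $M_i$ factors through $c_2$, so $M_i$ is compact. Finally, $b_iM_i$ is the image of $\sigma\rho c_1c_2$, which is $M$. ∎

## 3. The traces of powers

For a ring spectrum $A$ and a bimodule $P$, the construction $U^n(A;P)$ of [LM] is $\mathrm{THH}(A;P^{\otimes_An})$ with the action of $C_n$ by rotation. An endomorphism $\alpha$ with coefficients in $P$ gives points $\alpha^{\otimes n}\in U^n(A;P)^{C_n}$ which are compatible under the restriction maps. In the language of [KMN], the compatibility between the first and $p$'th of these is expressed by a map
$$\varphi_p:U^1(A;P)\to U^p(A;P)^{tC_p}.$$

When $P=A$ this is the cyclotomic Frobenius of [NS], and in this form it makes sense for motives. Indeed, $\mathrm{THH}$ is a symmetric monoidal finitary localizing invariant with values in cyclotomic spectra (see [Ma], Section 2). So it extends to a symmetric monoidal functor from $\mathrm{Mot}_R$ to cyclotomic $\mathrm{THH}(R)$-modules. We put
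$$\mathrm{HH}(M/R)=\mathrm{THH}(M)\otimes_{\mathrm{THH}(R)}R .$$

This is a symmetric monoidal colimit preserving functor from $\mathrm{Mot}_R$ to $R$-modules with $S^1$-action, and it commutes with base change in $R$. By Theorem 1.3(i), **$\mathrm{HH}(M/R)$ is a perfect $R$-module if $M$ is compact.**

**Definition 3.1.** For a prime $p$ and $M\in\mathrm{Mot}_R$, the *trace of the $p$'th power* is the composite
$$\psi_p:\mathrm{THH}(M)\xrightarrow{\varphi_p}\mathrm{THH}(M)^{tC_p}\to\mathrm{HH}(M/R)^{tC_p}.$$
It is a lax symmetric monoidal natural transformation in $M$.

**Lemma 3.2.** *Let $\mathcal O\to A$ be a map of discrete commutative rings, and give $A$ the trivial $S^1$-action. On $\pi_0$, the composite*
$$\mathrm{THH}(A)\xrightarrow{\psi_p}\mathrm{HH}(A/\mathcal O)^{tC_p}\to A^{tC_p}$$
*is the map $A\to A/p$ which sends $a$ to $a^p$.*

*Proof.* The restriction of the composite to $A$ is the Tate diagonal followed by multiplication, that is, the Tate-valued Frobenius. Its effect on $\pi_0$ is the $p$'th power map ([NS], Sections IV.1 and IV.2). ∎

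The part of $\mathrm{THH}(R[x])$ of weight $n\geq1$ in $x$ is induced from $U^n(R;R)$ along $C_n\subset S^1$, and $\varphi_p$ takes weight $n$ to weight $pn$. So the weight components of a map $M\to[R[x]]$ are related in the same way as the traces of the powers of an endomorphism. The next section shows what happens when only finitely many of them are nonzero.

## 4. Motives of finite type and the affine line

**Definition 4.1.** Let $\mathcal O$ be a noetherian ring. A motive $M\in\mathrm{Mot}_{\mathcal O}$ has *finite type* if $\mathrm{HH}(M/\mathcal O)$ is bounded below and its homotopy groups are finitely generated $\mathcal O$-modules.

Compact motives have finite type. So do the motives of finite $\mathcal O$-algebras and of proper $\mathcal O$-schemes, however singular.

**Proposition 4.2.** *Let $M\in\mathrm{Mot}_{\mathcal O}$ have finite type, let $A$ be a commutative $\mathcal O$-algebra, and let $f:M\to[A]$ be a map. There is a finitely generated $\mathcal O$-submodule $W\subset A$ such that*
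$$f(m)^p\in W+pA$$
*for all primes $p$ and all $m\in\pi_0\mathrm{THH}(M)$.*

*Proof.* Put $X=\mathrm{HH}(M/\mathcal O)$. The equivariant $\mathcal O$-linear map
$$g:X\to\mathrm{HH}(A/\mathcal O)\to A$$
is adjoint to a map $X_{hS^1}\to A$.

By the homotopy orbit spectral sequence, $X_{hS^1}$ is bounded below with finitely generated homotopy groups. It is therefore represented by a bounded below complex of finitely generated free modules. A chain map from such a complex to $A$ lands in a finitely generated submodule $W$. Thus $g$ factors equivariantly through $W$, and $W$ does not depend on any prime.

By Lemma 3.2 and the naturality of $\psi_p$, the class of $f(m)^p$ in $A/p$ is the image of $\psi_p(m)$ under
$$\pi_0X^{tC_p}\to\pi_0W^{tC_p}=W/p\to A/p. \qquad ∎$$

By a *number ring* we mean a ring $\mathcal O_F[1/N]$, where $F$ is a number field.

**Corollary 4.3.** *Let $\mathcal O$ be a number ring, let $M\in\mathrm{Mot}_{\mathcal O}$ have finite type, and let $f:M\to[\mathcal O[x]]$ be a map. Then the image of $\pi_0\mathrm{HH}(M/\mathcal O)\to\mathcal O[x]$ consists of constants. In particular, $[\mathcal O[x]]$ is not a filtered colimit of motives of finite type.*

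*Proof.* The map $\mathrm{THH}(\mathcal O)\to\mathcal O$ is a rational equivalence, because $F$ is étale over $\mathbf Q$. So every class in $\pi_0\mathrm{HH}(M/\mathcal O)$ has a positive multiple which comes from $\pi_0\mathrm{THH}(M)$, and it suffices to treat $m\in\pi_0\mathrm{THH}(M)$.

Suppose that $f(m)$ has leading term $ax^n$, with $n\geq1$ and $a\ne0$. The polynomials in the module $W$ of Proposition 4.2 have degree at most some $D$. For $p>D$, the coefficient of $x^{pn}$ gives $a^p\in p\mathcal O$. Then $a$ lies in infinitely many prime ideals of $\mathcal O$, which is impossible.

The last claim follows since $\pi_0\mathrm{HH}$ commutes with filtered colimits and $x$ is not constant. ∎

**Corollary 4.4.** *If $k$ is a field of characteristic zero, then $[k[x]]\in\mathrm{Mot}_k$ is not ind-compact.*

*Proof.* Otherwise there are a compact $M$, a map $f:M\to[k[x]]$, and a class $m\in\pi_0\mathrm{HH}(M/k)$ with $f(m)=x$.

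By Proposition 2.2, $M$ and $f$ descend to a finitely generated subring $S\subset k$, with $M$ still compact. Since $\mathrm{HH}$ commutes with base change and filtered colimits, we may enlarge $S$ so that $m$ descends too. The equation $f(m)=x$ then holds in $S[x]\subset k[x]$.

The ring $S$ admits a homomorphism to a number ring. Base change along it contradicts Corollary 4.3. ∎

## 5. The failure of compact generation

For a field $k$ of characteristic zero, let $k[u^{\pm1}]$ be the commutative dg algebra with $|u|=2$.

**Main Theorem 5.1.** *Let $R$ be an $E_\infty$-ring with $R\otimes\mathbf Q\neq0$. Then $[R[x]]$ is not ind-compact. Consequently $\mathrm{Mot}_R$ is not compactly generated.*

**Corollary 5.2.** *For such an $R$ there is a nonzero motive $Q$ such that every map from a compact motive to $Q$ is null. Equivalently, $K(M\otimes Q)=0$ for every dualizable motive $M$.*

*Proof of the Corollary.* The inclusion of the ind-compact motives has a right adjoint $\Gamma$. Let $Q$ be the cofiber of $\Gamma[R[x]]\to[R[x]]$, which is nonzero by the Theorem. The second formulation follows from Theorem 1.3(i), since $K(M\otimes Q)$ is the spectrum of maps $M^\vee\to Q$. ∎

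*Proof of the Theorem.* Base change preserves ind-compact motives and takes $[R[x]]$ to $[R'[x]]$. So we may replace $R$ by any $E_\infty$-ring it maps to. If $R$ is connective, then $R\to\pi_0R$ continues to a field of characteristic zero, and Corollary 4.4 finishes the proof.

In general, $R$ maps to $k[u^{\pm1}]$ for some field $k$ of characteristic zero. This is the height zero case of the Nullstellensatz of [BSY], and we recall the argument. Start with the nonzero ring $A=R\otimes\mathbf Q[u^{\pm1}]$. There are two ways to kill an element while keeping the ring nonzero.

- For $y\in\pi_1A$, form $A\otimes_{\Lambda[y]}\mathbf Q$. This is nonzero because $\Lambda[y]$ is an extension of two shifts of $\mathbf Q$.
- For a nonunit $a\in\pi_0A$, form $A\otimes_{\mathbf Q[a]}\mathbf Q$. This is the cofiber of $a$, so it is nonzero.

A filtered colimit of nonzero rings is nonzero. So transfinite iteration gives a ring with homotopy groups $k[u^{\pm1}]$ for a field $k$. Such a ring is equivalent to $k[u^{\pm1}]$, since the latter is obtained from a free $E_\infty$-$\mathbf Q$-algebra by a localization and an ind-étale extension.

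Over a rational base, write $B:\pi_i\mathrm{HH}\to\pi_{i+1}\mathrm{HH}$ for Connes' operator, which is induced by the circle action. The next two sections establish the following.

**Technical Lemma 5.3.** *Let $k$ be a field of characteristic zero and let $M$ be a compact motive over $k[u^{\pm1}]$. Then $B=0$ on $\pi_*\mathrm{HH}(M/k[u^{\pm1}])$.*

Given the lemma, $B$ vanishes for every ind-compact motive over $k[u^{\pm1}]$, by passing to filtered colimits. But for the affine line $B(x)=dx\neq0$. This proves the Theorem. ∎

**Corollary 5.4.** *Let $A$ be a finitely generated commutative algebra over a field $k$ of characteristic zero. Then $[A]\in\mathrm{Mot}_k$ is ind-compact if and only if $A$ is étale over $k$.*

*Proof.* An étale algebra is smooth and proper, so its motive is dualizable. Conversely, if $[A]$ is ind-compact, base change to $k[u^{\pm1}]$ and Technical Lemma 5.3 show that $d:A\to\Omega^1_{A/k}$ is zero. Hence $\Omega^1_{A/k}=0$. ∎

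*Remark.* For the motive of a smooth and proper dg category, Technical Lemma 5.3 is the vanishing of the first differential in the Hodge-to-de Rham spectral sequence considered in [KS] and [K]. We need it for all compact motives. For motives defined over $k$ itself, it can also be deduced from Proposition 2.2 and the formality criterion of [Ma].

## 6. Reduction of Technical Lemma 5.3 to a statement over $KU$

Let $F$ be a number field and let $N$ be divisible by its discriminant, so that $\mathcal O=\mathcal O_F[1/N]$ is étale over $\mathbf Z$. Let $K_N$ be the étale $KU$-algebra with $\pi_*K_N=\mathcal O[u^{\pm1}]$ ([Lu], Theorem 7.5.0.6). The colimit of the $K_N$ over $N$ is rational with homotopy groups $F[u^{\pm1}]$. As in Section 5, it is therefore equivalent to $F[u^{\pm1}]$.

**Lemma 6.1.** *It suffices to prove the following. If $M$ is a compact motive over $K=K_N$ and $X=\mathrm{HH}(M/K)$ is a free $K$-module, then $B=0$ on $\pi_*X\otimes\mathbf Q$.*

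*Proof.* Suppose that $B\neq0$ for a compact motive over $k[u^{\pm1}]$. By Proposition 2.2 the motive descends to a compact one over $S[u^{\pm1}]$, for a finitely generated $\mathbf Q$-algebra $S\subset k$.

Its Hochschild homology is perfect, so $\pi_0$ and $\pi_1$ are finitely generated $S$-modules. After inverting an element of $S$ they are free. Then $B$ is given by a nonzero matrix over $S$, compatibly with base change. This matrix stays nonzero modulo some maximal ideal, whose residue field is a number field $F$.

We now have a counterexample over $F[u^{\pm1}]$. By Proposition 2.2 again, it descends to a compact motive over some $K_N$. After enlarging $N$, the homotopy groups of its Hochschild homology are free over $\mathcal O$. ∎

We fix $K=K_N$ and record some standard facts. Put $\Lambda=K^{hS^1}$. Then
$$\pi_*\Lambda=\mathcal O[[s]][u^{\pm1}],\qquad s=q-1,$$
where $q$ is the class of the standard character of $S^1$.

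For a prime $p\nmid N$, put $T_p=K^{tC_p}$. It is obtained from $K^{hC_p}=\Lambda/(q^p-1)$ by inverting $s$, so
$$\pi_*T_p=\mathcal O^\wedge_p[\zeta_p][1/p][u^{\pm1}],\qquad q\mapsto\zeta_p .$$
In particular $T_p$ is nonzero and rational, and $\pi_1T_p=0$.

**Lemma 6.2.** *Let $X$ be a perfect $K$-module with an $S^1$-action, and put $P=X^{hS^1}$.*

(a) *$P/s\simeq X$, and $\pi_0P$ and $\pi_1P$ are finitely generated over $\mathcal O[[s]]$.*

(b) *$P\otimes_\Lambda T_p\simeq X^{tC_p}$.*

(c) *For every $K$-module $Y$ with an $S^1$-action, $X^{tC_p}\otimes_{T_p}Y^{tC_p}\simeq(X\otimes_KY)^{tC_p}$.*

*Proof.* The cofiber sequence $S^1_+\to S^0\to S^{\mathbf C}$ and the Thom isomorphism identify $P/s$ with $X$. In the same way the skeleta of $BS^1$ give $P\simeq\lim P/s^j$. So the homotopy groups of $P$ are derived $s$-complete, and modulo $s$ they embed in those of $X$. By the derived Nakayama lemma they are finitely generated. This proves (a).

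Since $\mathcal O[[s]]$ is regular of finite dimension, $P$ is a perfect $\Lambda$-module. The equivariant map $P\otimes_\Lambda K\to X$ is an equivalence, as its source is $P/s$. Hence $X$ lies in the thick subcategory generated by $K$ with the trivial action. The natural maps in (b) and (c) are equivalences for $X=K$, and both sides are exact in $X$. ∎

## 7. Comparing the first and $p$'th traces over $KU$

Let $M$ and $X$ be as in Lemma 6.1, and let $n$ be the rank of $X$. Applied to the unit motive, $\psi_p$ is a map of $E_\infty$-rings $\mathrm{THH}(K)\to T_p$.

**Proposition 7.1.** *For every prime $p\nmid N$, the $T_p$-module $X^{tC_p}$ is free of rank $n$.*

*Proof.* Extending $\psi_p$ linearly gives a map
$$\mathrm{THH}(M)\otimes_{\mathrm{THH}(K)}T_p\longrightarrow\mathrm{HH}(M/K)^{tC_p}.\tag{7.1}$$
This is a monoidal natural transformation in $M$. Its source is symmetric monoidal, and by Lemma 6.2(c) so is its target on dualizable motives. A monoidal transformation between symmetric monoidal functors is invertible on dualizable objects ([AMN], Proposition 4.6). So (7.1) is an equivalence for our $M$.

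It remains to compute the source. Put $E=K\otimes\mathbf Q\simeq F[u^{\pm1}]$. As $T_p$ is rational, $\psi_p$ factors through
$$\mathrm{THH}(K)\otimes\mathbf Q\simeq E\otimes_{E\otimes E}E .$$
The multiplication $E\otimes E\to E$ is a projection onto a direct factor followed by the quotient by $u\otimes u^{-1}-1$. So $\mathrm{THH}(K)\otimes\mathbf Q$ is the free $E_\infty$-$E$-algebra on one class of degree $1$.

Since $\pi_1T_p=0$, an $E$-algebra map from this ring to $T_p$ is unique up to homotopy. Hence $\psi_p$ is homotopic to a composite
$$\mathrm{THH}(K)\to K\xrightarrow{\ \theta\ }T_p,$$
in which the first map is the augmentation and $\theta$ is the restriction of $\psi_p$ to $K$. The source of (7.1) is therefore $X\otimes_{K,\theta}T_p$, which is free of rank $n$. ∎

*Proof of Technical Lemma 5.3.* We verify the statement of Lemma 6.1. Put $P=X^{hS^1}$, and let $r$ be the rank of $\pi_0P\oplus\pi_1P$ over the domain $\mathcal O[[s]]$.

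We first show that $r=n$. Choose a nonzero $g\in\mathcal O[[s]]$ such that the homotopy groups of $P[1/g]$ are free. Write $g=s^ag_0$, where $g_0$ has constant term $c\neq0$. Choose a prime $p\nmid N$ such that $c$ is invertible in $\mathcal O/p$.

Then $g_0$ is a unit in $\mathcal O^\wedge_p[\zeta_p]$, so $g$ is a unit in $\pi_0T_p$. By Lemma 6.2(b), $X^{tC_p}\simeq P\otimes_\Lambda T_p$ is free of rank $r$. Proposition 7.1 gives $r=n$.

Now localize at the prime ideal $(s)$, obtaining a discrete valuation ring with residue field $F$. Let $\tau$ be the number of cyclic torsion summands in the localization of $\pi_0P\oplus\pi_1P$. By Lemma 6.2(a) there are exact sequences
$$0\to\pi_iP/s\to\pi_iX\to\ker\bigl(s:\pi_{i-1}P\to\pi_{i-1}P\bigr)\to0 .$$
Counting dimensions over $F$ gives $n=r+2\tau$, so $\tau=0$.

Thus $\pi_*X\otimes\mathbf Q$ is spanned over $F$ by classes which lift to $X^{hS^1}$. Connes' operator is $F$-linear and vanishes on such classes, so $B=0$. ∎
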